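\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\ch}{ch}

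\begin{document}
\title[Hyper-K\"ahler varieties swept out by abelian varieties]{Hyper-K\"ahler varieties of Picard number one swept out by abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang conjectured that a projective variety which is not of general type is swept out by images of abelian varieties. For every $n\ge2$, we prove this for $\lfloor n/2\rfloor$ locally complete families of polarized hyper-K\"ahler varieties of generalized Kummer type and dimension $2n$. For $n\ge3$, the general member of one of these families is swept out by K3 surfaces, and all its members are swept out by elliptic curves. We also prove the conjecture for a locally complete family of $K3^{[n]}$ type for infinitely many $n$.
\end{abstract}
\maketitle

\section{Introduction}
A projective K3 surface is covered by curves of genus one. This paper is about the same phenomenon on higher-dimensional hyper-K\"ahler varieties that are general in their moduli.

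\subsection{Background}
A \emph{hyper-K\"ahler variety} is a simply connected smooth complex projective variety whose holomorphic $2$-forms are the multiples of one symplectic form. Beauville \cite{Bea} found two deformation types in each dimension $2n\ge4$, the $K3^{[n]}$ type and the generalized Kummer type. Their polarized moduli spaces have dimension $20$ and $4$ respectively. By a \emph{locally complete family} we mean an irreducible component of such a moduli space. Its very general member has Picard number one, so it has neither a Lagrangian fibration nor an infinite group of birational automorphisms.

\begin{definition}
A projective variety $X$ is \emph{swept out} by varieties of a given class if a general point of $X$ lies on the closure of the image of a generically finite rational map $V\dashrightarrow X$, with $V$ in that class.
\end{definition}

Rational maps of projective varieties form countably many bounded families. Hence ``general'' may be replaced by ``very general'', and the notion is transitive.

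\subsection{Conjectural picture}
Hyper-K\"ahler varieties contain entire curves, by Verbitsky \cite{Ver}. Lang's conjecture on special sets \cite{Lan} predicts an algebraic counterpart, which we state in the form studied by Voisin \cite{VoiNori}.

\begin{conjecture}\label{conj}
A smooth projective variety with trivial canonical bundle is swept out by abelian varieties of positive dimension.
\end{conjecture}

The conjecture is far from evident: Voisin showed that for the very general quintic threefold it is incompatible with Clemens' conjecture \cite{VoiNori}. For hyper-K\"ahler varieties it holds in the following cases.
\begin{itemize}
\item K3 surfaces, by the theorem of Bogomolov and Mumford \cite{MM}.
\item Hilbert schemes of K3 surfaces, generalized Kummer varieties and Lagrangian fibrations. All of these have Picard number at least two.
\item The variety of lines $F(Y)$ of a general cubic fourfold $Y$. It is swept out by abelian surfaces, which come from hyperplane sections with three nodes \cite{VoiK,AV}.
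\item The Lehn--Lehn--Sorger--van Straten eightfold, which is dominated by $F(Y)\times F(Y)$ \cite{VoiCo}.
\end{itemize}
The locally complete families in this list have dimension at most eight. This leaves two questions. Does Conjecture \ref{conj} hold for locally complete families of arbitrarily large dimension? Can such a family even have covering genus one? See \cite{VoiFib} for the covering genus and related invariants of hyper-K\"ahler varieties.

\subsection{Main results}
We answer both questions affirmatively.

\begin{theorem}\label{thm:main}
Let $n=a+b$ with integers $a,b\ge1$. Put $\Delta=4ab-1$ and $m=\gcd(2a+1,2b+1)$. There is a locally complete family $\cK_{a,b}$ of polarized varieties of generalized Kummer type and dimension $2n$, whose polarization has Beauville--Bogomolov square $(2n+2)\Delta/m^2$ and divisibility $(2n+2)/m$, such that:
\begin{enumerate}
\item[(i)] every member of $\cK_{a,b}$ is swept out by abelian fourfolds;
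\item[(ii)] if $a=2$, the general member is swept out by K3 surfaces, and every member is swept out by elliptic curves.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for at least $\lfloor n/2\rfloor$ locally complete families of dimension $2n$. In every even dimension at least six, some locally complete family has covering genus one.
\end{theorem}

\begin{theorem}\label{thm:cubic}
Let $n=3j^2+3j+4$ with $j\ge0$ and $j\not\equiv1\pmod 3$. There is a locally complete family of polarized varieties of $K3^{[n]}$ type all of whose members are swept out by abelian surfaces.
\end{theorem}

\begin{remark}
The case $j=0$ is the eightfold mentioned above; the next values of $n$ are $22$, $40$ and $94$. For fixed $n$ our method reaches finitely many polarizations. It does not prove Conjecture \ref{conj} for all hyper-K\"ahler varieties.
\end{remark}

The proof of Theorem \ref{thm:main} has two steps.
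\begin{enumerate}
\item[(a)] If two Mukai vectors satisfy $\ip uw=1$, then $M(u)\times M(w)$ and $M(u+w)$ have the same dimension. Under a stability hypothesis, forming extensions gives a dominant map from the former to the latter.
\item[(b)] We realize one binary lattice $\ZZ u+\ZZ w$ on abelian surfaces of larger and larger degree, and bound the degrees of the resulting covering families independently of the surface. These examples are Zariski dense in a locally complete family, so the covering families spread out.
\end{enumerate}
The model for (a) is Voisin's map \cite{VoiCo} and its description through extensions by H.~Chen \cite{Che}. The stability of extensions between adjacent lattice points is used in \cite{LLPZ}.

Step (a) is carried out in \S\ref{sec:ext}, and the estimates of (b) are proved in \S\ref{sec:ab}. In \S\ref{sec:proof} we pass to locally complete families and prove both theorems.

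\medskip
\noindent\textbf{Convention:}
\begin{itemize}
\item The base field is $\CC$.
\item The Mukai pairing is $\ip xy=-\chi(x,y)$, and $y^2=\ip yy$. On an abelian surface, $\ip{(\rho,\xi,c)}{(\rho',\xi',c')}=\xi\xi'-\rho c'-\rho'c$.
\item The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors.
\end{itemize}

\section{Extensions of stable objects}\label{sec:ext}

\subsection{Moduli spaces and their two-forms}\label{subsec:moduli}
Let $\cD$ be either the derived category of an abelian surface $A$ with a stability condition from \cite{Bri}, or the Kuznetsov component $\Ku(Y)$ of a very general cubic fourfold with a stability condition from \cite{BLMS}. In both cases the Serre functor is $[2]$. Write $Z$ for the central charge.

Call a numerical class $y$ \emph{good} if it is primitive, $y^2>0$, and all semistable objects of class $y$ are stable. We use the following results.
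\begin{enumerate}
\item[(M1)] For good $y$, the stable objects of class $y$ and given phase $\phi(y)$ form a nonempty irreducible smooth projective variety $M(y)$ of dimension $y^2+2$; see \cite{MYY,Yos16} and \cite[Theorem 29.2]{BLMNPS}.
\item[(M2)] On $A$, the class $y$ of any stable object satisfies $y^2\ge0$ \cite[\S15]{Bri}.
\item[(M3)] On $A$, the determinants of an object and of its Fourier--Mukai transform define a morphism $\alb\colon M(y)\to T:=A\times\widehat A$. If $y$ is good and $y^2\ge6$, a fibre $K(y)$ is a hyper-K\"ahler variety of generalized Kummer type and dimension $y^2-2$. The Mukai homomorphism $\theta_y$ is then a Hodge isometry from $y^\perp\subset H^{\rm ev}(A,\ZZ)$ onto $H^2(K(y),\ZZ)$ \cite{Yos01,Yos16}.
\item[(M4)] The group $T$ acts on $M(y)$ by translation and tensor product. There is an isogeny $\psi_y$ of $T$ such that
\[
\alb(\psi_y(\gamma)\cdot E)=\alb(E)+\tfrac{y^2}{2}\,\gamma\qquad(\gamma\in T).
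\]
This is \cite[\S4.2]{Yos01}; the computation involves only determinants and so applies to complexes. In particular, $T$-orbits have dimension four and $T$ permutes the fibres of $\alb$ transitively.
\end{enumerate}

A family $\cE$ of objects of $\cD$ over a smooth variety $B$ defines a $2$-form $\omega_\cE$ on $B$. For $A$, it is the component of $\ch_2(\cE)$ in $H^0(\Omega_B^2)\otimes H^2(\cO_A)$. For $Y$, it is the component of $\ch_3(\cE)$ in $H^0(\Omega_B^2)\otimes H^3(\Omega_Y^1)$. It is additive in exact triangles, as the Chern character is. Its value at $p\in B$ is pulled back from a form on $\Ext^1(\cE_p,\cE_p)$ by the Kodaira--Spencer map, and on $M(y)$ it gives a symplectic form $\omega_y$. See \cite[Chapter 10]{HL}, \cite{KM} and \cite{BLMNPS}.

\subsection{The extension map}\label{subsec:extension}
Let $u$, $w$ and $v=u+w$ be good classes with
\[
\ip uw=1,\qquad 0<\phi(u)-\phi(w)<1 .
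\]
The first condition gives
\begin{equation}\label{eq:dim}
\dim M(v)=\dim M(u)+\dim M(w).
\end{equation}

\begin{lemma}\label{lem:factors}
Let $Q\in M(u)$ and $F\in M(w)$.
\begin{enumerate}
\item[(i)] We have $\Ext^i(Q,F)=0$ for $i\ne1,2$, and $\dim\Ext^1(Q,F)=\dim\Ext^2(Q,F)+1$.
\item[(ii)] Let $F\to E\to Q$ be a nonsplit extension, and let $y_1,\dots,y_k$ be the classes of the stable factors of $E$. Then $Z(y_i)=\alpha_iZ(u)+\beta_iZ(w)$ with $\alpha_i,\beta_i\in[0,1]$. Moreover, the case $k=2$, $\{y_1,y_2\}=\{u,w\}$ does not occur.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the phase inequalities, Serre duality and $\chi(u,w)=-1$.

For (ii), the stable factors have phases in $[\phi(w),\phi(u)]$. Hence $\alpha_i,\beta_i\ge0$, and $\sum\alpha_i=\sum\beta_i=1$. In the excluded case, the Harder--Narasimhan filtration would give a nonzero map $Q'\to E$ with $Q'$ stable of phase $\phi(u)$. As $\Hom(Q',F)=0$, the composite $Q'\to Q$ would be nonzero, hence an isomorphism. This would split the extension.
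\end{proof}

Choose an irreducible \'etale chart of $M(u)\times M(w)$ which carries universal objects and on which $\dim\Ext^1(Q,F)$ is constant. Let $P$ be the complement of the zero section in the vector bundle with fibres $\Ext^1(Q,F)$. It has a smooth map $\pi\colon P\to M(u)\times M(w)$ and carries a family $\cE$ of nonsplit extensions. By additivity,
\begin{equation}\label{eq:form}
\omega_\cE=\pi^*(\omega_u+\omega_w).
\end{equation}
By \eqref{eq:dim}, this form has rank $v^2+2$ everywhere.

\begin{proposition}\label{prop:dominant}
Suppose that the general member of $\cE$ is stable. Then sending $(Q,F)$ to a general extension defines a dominant, generically finite rational map
\[
g\colon M(u)\times M(w)\dashrightarrow M(v).
\]
\end{proposition}
\begin{proof}
The family $\cE$ defines $\tilde g\colon P\dashrightarrow M(v)$ with $\tilde g^*\omega_v=\omega_\cE$. This form has rank $\dim M(v)$, so $d\tilde g$ is surjective. Therefore $\ker d\tilde g=\ker\omega_\cE=\ker d\pi$. It follows that the isomorphism class of a general extension depends only on $(Q,F)$, and $\tilde g$ descends to $g$. Generic finiteness follows from \eqref{eq:dim}.
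\end{proof}

\section{Covering families on moduli spaces over abelian surfaces}\label{sec:ab}
Fix $a,b,n,\Delta,m$ as in Theorem \ref{thm:main}. In this section we construct the covering families on an infinite sequence of moduli spaces, with degree bounds that depend only on $a$ and $b$.

\subsection{The stability condition}
Let $r>2b$ be an integer so large that
\[
e:=ar^2-r+b>(n+1)\Delta .
\]
Note that $4ae=(2ar-1)^2+\Delta$. Let $A$ be an abelian surface with $\NS(A)=\ZZ H$, where $H$ is ample and $H^2=2e$. Put
\[
u=(1,0,-a),\qquad w=(r,-H,ar-1),\qquad v=u+w .
\]
Then $u^2=2a$, $w^2=2b$, $\ip uw=1$ and $v^2=2n+2$. The vectors $u$, $w$ and $(0,0,1)$ form a basis of the algebraic Mukai lattice. So $L=\ZZ u+\ZZ w$ is a primitive positive definite sublattice of determinant $\Delta$.

For $z=s+it$ with $t>0$ there is a stability condition $\sigma_z$ with central charge $Z=\ip{\exp(zH)}{-}$ \cite[\S15]{Bri}. On the real algebraic Mukai lattice, the kernel of $Z$ is spanned by
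\[
\nu_z=(1,sH,e|z|^2),\qquad \nu_z^2=-2et^2 .
\]
From now on we take
\[
s=-\frac{2ar-1}{2e},\qquad t=\frac{\sqrt\Delta}{2e}.
\]
Then $ez^2+(2ar-1)z+a=0$, and $\nu_z=(1,sH,a)$ is orthogonal to $L$. We find
\[
Z(u)=2a+(2ar-1)z,\qquad Z(w)=1+(r-2b)z,\qquad \operatorname{Im}\big(Z(u)\overline{Z(w)}\big)=t\Delta .
\]
So we may choose the phases with $0<\phi(w)<\phi(v)<\phi(u)<1$.

\begin{lemma}\label{lem:stable}
The classes $u,w,v$ are good, and every nonsplit extension $F\to E\to Q$ with $Q\in M(u)$ and $F\in M(w)$ is stable.
\end{lemma}
\begin{proof}
Let $y$ be the class of a stable object such that $Z(y)=\alpha Z(u)+\beta Z(w)$ with $\alpha,\beta\in[0,1]$. The orthogonal projection of $y$ to $L_\RR$ is $\alpha u+\beta w$. Write $y\equiv(0,0,c)$ modulo $L$, with $c\in\ZZ$. Then $\ip y{\nu_z}=-c$, and (M2) gives
\[
0\le y^2=(\alpha u+\beta w)^2-\frac{2ec^2}{\Delta}\le 2n+2-\frac{2ec^2}{\Delta}.
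\]
Hence $c=0$, so $y\in\{u,w,v\}$. This rules out strictly semistable objects of class $u$, $w$ or $v$. Together with Lemma \ref{lem:factors}(ii), it shows that $E$ has a single stable factor.
\end{proof}

Thus Proposition \ref{prop:dominant} applies. The map $g$ is equivariant for the diagonal action of $T$.

\begin{lemma}\label{lem:hilb}
If $a=2$, then $M(u)=A^{[2]}\times\widehat A$, and its points are the twisted ideal sheaves of subschemes of length two.
\end{lemma}
\begin{proof}
Let $z'=s+it'$ with $t'\ge t$. As $s<0$, these sheaves are $\sigma_{z'}$-stable for $t'\gg0$ \cite[\S\S14--15]{Bri}. By (M1), it suffices to show that no object of class $u$ is strictly $\sigma_{z'}$-semistable for $t'\ge t$.

Suppose otherwise. The classes of the stable factors lie in the hyperbolic plane $\RR u+\RR\nu_{z'}$. They have nonnegative square and lie on the same side of $\RR\nu_{z'}$ as $u$, so they pair positively with $u$. Since $u^2=4$, one of them, say $y$, satisfies $0<\ip yu\le2$. Write $y=\lambda u+c\nu_{z'}$ with $0<\lambda<1$. As $u$ is primitive, $c\ne0$. The coefficient $cs$ of $H$ in $y$ is an integer, so $c^2\ge1/s^2$. Therefore
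\[
4\ge\ip yu^2-y^2u^2=c^2\big(\ip{\nu_{z'}}u^2-\nu_{z'}^2u^2\big)\ge\frac{8et^2}{s^2}=\frac{8e\Delta}{(4r-1)^2}>\Delta\ge7,
\]
a contradiction.
\end{proof}

\subsection{Degrees of curves}
Let $\cE$ be a family of stable objects of class $y$ over a smooth projective curve $C$, and let $q(\cE)$ be the Mukai vector of its derived push-forward to $A$. We fix the sign of $\theta_y$ by
\[
\theta_y(x)\cdot C=\ip{x}{q(\cE)}\qquad(x\in y^\perp).
\]
The positivity lemma of Bayer and Macr\`i \cite[Lemma 3.3]{BM} says that $\operatorname{Im}\big(Z(y)\overline{Z(q(\cE))}\big)\ge0$, with equality exactly when $C\to M(y)$ is constant.

For $y\in L$ put $y^\sharp=\ip yu w-\ip yw u\in y^\perp$. For every algebraic class $x$ we have
\[
\operatorname{Im}\big(Z(y)\overline{Z(x)}\big)=t\,\ip{y^\sharp}{x}.
\]
Indeed, both sides vanish at $x=\nu_z$, are alternating on $L$, and agree at $(y,x)=(u,w)$. Hence $\theta_u(u^\sharp)$ and $\theta_v(v^\sharp)$ are positive on all curves. Explicitly,
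\begin{gather}
u^\sharp=2aw-u,\qquad v^\sharp=(2a+1)w-(2b+1)u,\notag\\
(v^\sharp)^2=(2n+2)\Delta,\qquad \ip{v^\sharp}{u}=-\Delta,\qquad v^\sharp+\Delta w=(2b+1)u^\sharp.\label{eq:sharp}
\end{gather}

Put $h=\theta_v(v^\sharp/m)$ on $K(v)$. This class is primitive, nef, big and positive on curves, so it is ample by the base point free theorem. Its square is $(2n+2)\Delta/m^2$. Since $L$ is primitive in a unimodular lattice, $\ip xw$ takes all integer values as $x$ runs over $v^\perp$. For such $x$ we have $\ip{v^\sharp}x=(2n+2)\ip xw$. Thus $h$ has divisibility $(2n+2)/m$. Neither invariant depends on $r$.

\begin{proposition}\label{prop:degree}
For general $(Q,F)$, the space $\Ext^1(Q,F)$ is a line. Fix $F\in M(w)$ and a morphism $f\colon C\to M(u)$ from a smooth projective curve, such that $\Ext^1(f(p),F)$ is a line for general $p\in C$. Let $f'\colon C\to M(v)$ extend $p\mapsto g(f(p),F)$. Then
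\[
\deg f'^*\theta_v(v^\sharp)\le(2b+1)\deg f^*\theta_u(u^\sharp).
\]
\end{proposition}
\begin{proof}
A two-dimensional subspace of $\Ext^1(Q,F)$ gives a family $F\boxtimes\cO\to\cE\to Q\boxtimes\cO(-1)$ over $\mathbb P^1$. Its members are stable by Lemma \ref{lem:stable}, and it has degree $\ip{v^\sharp}{w}=\Delta>0$. So it is not constant. By Proposition \ref{prop:dominant}, this cannot happen for general $(Q,F)$.

By Tsen's theorem, $f$ comes from a family $\cQ$ over $C$. By Lemma \ref{lem:factors}(i), the relative Ext complex of $\cQ$ and $F\boxtimes\cO_C$ is represented by vector bundles $G^1\to G^2$ in degrees $1$ and $2$, with $\operatorname{rk}G^1=\operatorname{rk}G^2+1$. This map is generically surjective. Its kernel $\cN$ is therefore a line subbundle, and
\[
\deg\cN=\deg G^1-\deg G^2+\delta,
\]
where $\delta\ge0$ is the length of the cokernel.

Put $q=q(\cQ)-\chi(\cO_C)u$. Serre duality on $A\times C$ gives
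\[
\chi(\cQ,F\boxtimes\cO_C)=\ip{w}{q(\cQ\otimes\omega_C)}=\ip wq-\chi(\cO_C).
\]
The left side also equals $\deg G^2-\deg G^1-\chi(\cO_C)$. Hence $\deg\cN=\delta-\ip wq$.

The inclusion $\cN\subset G^1$ defines an extension $F\boxtimes\cO_C\to\cE\to\cQ\otimes\cN$ which is nonsplit at every point of $C$. By Lemma \ref{lem:stable}, it is a family of stable objects, and it induces $f'$. We have $q(\cE)=\chi(\cO_C)v+q+(\deg\cN)u$. Using \eqref{eq:sharp}, we obtain
\[
\deg f'^*\theta_v(v^\sharp)=\ip{v^\sharp+\Delta w}{q}-\Delta\delta=(2b+1)\deg f^*\theta_u(u^\sharp)-\Delta\delta .\qedhere
\]
\end{proof}

\subsection{Abelian fourfolds and K3 surfaces}

\begin{theorem}\label{thm:bounded}
Let $h$ be the polarization of $K(v)$ defined above.
\begin{enumerate}
\item[(i)] $K(v)$ is swept out by generically finite maps $f\colon T\dashrightarrow K(v)$, where $T$ has a polarization $\ell$ with
\[
\ell^4=24a^4\Delta^2,\qquad \ell^3\cdot f^*h\le(2b+1)(n+1)^2\ell^4 .
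\]
\item[(ii)] If $a=2$, then $K(v)$ is swept out by generically finite maps $f\colon V\dashrightarrow K(v)$ from polarized K3 surfaces $(V,\ell)$ with
\[
\ell^2=8\Delta,\qquad \ell\cdot f^*h\le(2b+1)\ell^2 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $(Q,F)$ such that $\Ext^1(Q,F)$ is a line and $g$ is quasi-finite near $(Q,F)$. The points $E=g(Q,F)$ form a dense, constructible, $T$-invariant subset of $M(v)$. By (M4), this subset is dense in each fibre of $\alb$. So it suffices to construct the required maps to the fibre $K$ through $E$, with $E$ in their images.

(i) Let $\ell$ be the pull-back of $\theta_u(u^\sharp)$ under $\gamma\mapsto\gamma\cdot Q$. It is nef, and its class depends only on $u$. We compute it from the $K$-theory class $[\cO_A]-a[\cO_0]$; compare \cite{MO}. Since $u^\sharp=(2ar-1,-2aH,a(2ar-1))$, Grothendieck--Riemann--Roch gives
\[
\ell=2a^2H+2a\widehat H\pm a(2ar-1)\,c_1(\mathcal P).
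\]
Here $\mathcal P$ is the Poincar\'e bundle, $\widehat H$ is the dual polarization with $\varphi_H^*\widehat H=eH$, and the sign depends on the convention for the action. Under the isogeny $1\times\varphi_H\colon A\times A\to T$ of degree $e^2$, the class $\ell$ pulls back to $H$ tensored with a symmetric $2\times2$ matrix of determinant
\[
4a^3e-a^2(2ar-1)^2=a^2\Delta .
\]
Hence $\ell^4/24=(a^2\Delta)^2$, and $\ell$ is ample.

The rational map $\gamma\mapsto\alb\big(g(\gamma\cdot Q,F)\big)$ between abelian varieties has the form $\alb(E)+\beta(\gamma)$, with $\beta$ a homomorphism. Define
\[
f(\gamma)=\psi_v\big(-\beta(\gamma)\big)\cdot g\big((n+1)\gamma\cdot Q,\,F\big).
\]
By (M4), $f$ takes values in $K$, and $f(0)=E$. By equivariance, the $T$-saturation of the image of $f$ has the same closure as $g(TQ\times TF)$, which has dimension eight. So the image of $f$ has dimension four.

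Since $H^1(K)=0$, the pull-back of $\theta_v(v^\sharp)$ under the action $T\times K\to M(v)$ is the sum of $mh$ and a nef class from $T$. Hence, on a general complete intersection curve in $T$, the degree of $f^*h$ is at most that of the pull-back of $\theta_v(v^\sharp)$ under $\gamma\mapsto g((n+1)\gamma\cdot Q,F)$. By Proposition \ref{prop:degree}, the latter is at most the degree of $(2b+1)(n+1)^2\ell$.

(ii) By Lemma \ref{lem:hilb}, the fibre $V$ of $A^{[2]}\times\widehat A\to A\times\widehat A$ through $Q$ is a Kummer K3 surface. The restriction of $\theta_u(u^\sharp)$ to $V$ is
\[
\ell=4H_V-(4r-1)D,
\]
where $H_V$ is induced by $H$, and $2D$ is the sum of the sixteen exceptional curves. We have $H_V^2=4e$, $D^2=-8$ and $H_V\cdot D=0$. Thus $\ell^2=8\Delta$, and $\ell$ is ample because it is positive on curves. The map $f=g(-,F)|_V$ is generically finite. It takes values in $K$, since $V$ has trivial Albanese variety. The bound follows from Proposition \ref{prop:degree}.
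\end{proof}

\section{Locally complete families}\label{sec:proof}

\subsection{Spreading out and specialization}

\begin{lemma}\label{lem:constructible}
Let $(\cX,h)\to B$ and $(\mathcal V,\ell)\to B'$ be smooth projective polarized families over bases of finite type, the second of relative dimension $d$. Fix $N\ge1$. Let $\Sigma\subset\cX$ be the union of the closed images of all generically finite rational maps $f\colon V_{p'}\dashrightarrow X_p$ with $\ell^{d-1}\cdot f^*h\le N$. Then $\Sigma$ is constructible, and so is the set of $p\in B$ for which $\Sigma_p$ is dense in $X_p$.
\end{lemma}
\begin{proof}
On the graph of $f$, the numbers $d_i=\ell^{d-i}h^i$ form a log-concave sequence by the Khovanskii--Teissier inequalities. So $d_i\le d_1^i/d_0^{i-1}\le N^i$ for $i\ge1$, and the graphs lie in a relative Chow variety of finite type over $B\times B'$. Being integral, birational to $V_{p'}$ and generically finite onto the image in $X_p$ is a constructible condition on a cycle. Chevalley's theorem gives both claims.
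\end{proof}

\begin{lemma}\label{lem:specialization}
Let $\cX\to C$ be a smooth projective family over a smooth curve, with a fibre $X_0$ that is not uniruled. If the very general fibre is swept out by abelian varieties of dimension $d$, then so is $X_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:constructible} and countability, one bounded family of such images covers a dense open subset $U\subset\cX$. Let $x_0\in X_0$ be very general, so that no rational curve of $X_0$ passes through it. Choose a multisection through $x_0$ which meets $U$. After a finite extension $R$ of the local ring of $C$ at $0$, its generic point lies on the image of a generically finite map from an abelian variety $J$ of dimension $d$ over $\operatorname{Frac}R$.

Enlarging $R$, we may assume that $J$ has semi-abelian reduction. By \cite{Kun}, we may also assume that it has a regular projective model which is either an abelian scheme, or has only ruled components in its special fibre.

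The closure of the image of $J$ in $\cX_R$ has special fibre of pure dimension $d$. Let $W$ be a component of this fibre through $x_0$. Then $W$ is not uniruled, since a uniruled projective variety has a rational curve through each of its points. Choose a divisorial valuation of the closure centred at $W$, and extend it to the function field of $J$. The residue field is finite over $\CC(W)$, so it is not ruled. By Abhyankar's theorem \cite[VI.1]{Kol}, the centre of this valuation on the regular model is a component of the special fibre. Therefore $J$ has good reduction, and its reduction dominates $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\cK$ be the moduli space of polarized varieties of generalized Kummer type and dimension $2n$ whose polarization has square $(2n+2)\Delta/m^2$. It is quasi-projective of pure dimension four, and it has a quasi-finite algebraic period map \cite{GHS}. Let $S\subset\cK$ consist of the pairs $(K(v),h)$ of \S\ref{sec:ab}, for all admissible $r$ and $A$.

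By (M3), the transcendental lattice of $K(v)$ is that of $A$, whose discriminant has absolute value $2e$. For fixed $r$, the periods of these pairs therefore fill the very general points of a three-dimensional Noether--Lefschetz divisor. As $r$ grows, we obtain infinitely many distinct such divisors. So the closure of $S$ has dimension four, and it contains a component of $\cK$. Call this component $\cK_{a,b}$.

The bounds in Theorem \ref{thm:bounded} do not depend on $r$ or $A$. Polarized abelian fourfolds and K3 surfaces of fixed degree form bounded families. Applying Lemma \ref{lem:constructible} over a Hilbert scheme that surjects onto $\cK$, we see that the conclusions of Theorem \ref{thm:bounded} hold on a constructible subset containing $S$. This subset contains a dense open subset of $\cK_{a,b}$. Thus the general member is swept out by abelian fourfolds. If $a=2$, it is also swept out by K3 surfaces, hence by elliptic curves \cite{MM}.

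Any member of $\cK_{a,b}$ is a fibre of a smooth projective family over a curve whose general fibre lies in this open subset. Hyper-K\"ahler varieties are not uniruled. So Lemma \ref{lem:specialization}, with $d=4$ and $d=1$, completes the proof of (i) and (ii).

Finally, the square and the divisibility of $h$ determine $\Delta$, hence the unordered pair $\{a,b\}$. This gives $\lfloor n/2\rfloor$ distinct families.\qed

\subsection{Proof of Theorem \ref{thm:cubic}}
Let $Y$ be a very general cubic fourfold. The numerical Grothendieck group of $\Ku(Y)$ has a basis $\lambda_1,\lambda_2$ with $\lambda_i^2=2$ and $\ip{\lambda_1}{\lambda_2}=-1$. The central charge identifies its real span with $\CC$ \cite{BLMS}, so every primitive class is good. Moreover $M(\lambda_1)\cong F(Y)$ \cite{LPZ}. For primitive $v$, the variety $M(v)$ is of $K3^{[n]}$ type, and as $Y$ varies it is the very general member of a locally complete family \cite[\S29]{BLMNPS}.

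Take
\[
\{u,w\}=\{\lambda_1,\ (j+1)\lambda_1+(2j+1)\lambda_2\},
\]
labelled, and with phases chosen, so that $0<\phi(u)-\phi(w)<1$. Then $\ip uw=1$. The class $v=(j+2)\lambda_1+(2j+1)\lambda_2$ is primitive because $j\not\equiv1\pmod3$, and $v^2+2=2n$.

We claim that the general member of the family $\cE$ of \S\ref{subsec:extension} is stable. Filter its geometric generic member by stable factors, of classes $y_1,\dots,y_k$. By base change and openness of stability \cite{BLMNPS}, this filtration spreads out over a variety \'etale over $P$, with stable graded pieces. The $2$-form of the $i$th piece has rank at most $y_i^2+2$. By additivity and \eqref{eq:form}, we get $v^2+2\le\sum(y_i^2+2)$, that is,
\[
\sum_{i<i'}\ip{y_i}{y_{i'}}\le k-1 .
\]
By Lemma \ref{lem:factors}(ii), the $y_i$ lie in the cone spanned by $u$ and $w$. So each of these pairings is a positive integer, and $k\le2$.

Suppose that $k=2$. Then $\ip{y_1}{y_2}=1$ and $y_1^2+y_2^2=u^2+w^2$. One of $u^2,w^2$ equals $2$, the least square of a nonzero class. Hence $y_1^2y_2^2\ge u^2w^2$. Writing $y_1=\alpha u+\beta w$ with $\alpha,\beta\in[0,1]$ and comparing Gram determinants, we find
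\[
y_1^2y_2^2-1=(\alpha-\beta)^2(u^2w^2-1).
\]
Thus $|\alpha-\beta|=1$, so $\{y_1,y_2\}=\{u,w\}$. This contradicts Lemma \ref{lem:factors}(ii) and proves the claim.

By Proposition \ref{prop:dominant}, the product of $F(Y)$ with another moduli space dominates $M(v)$ by a generically finite map. Since $F(Y)$ is swept out by abelian surfaces \cite{VoiK,AV}, so is $M(v)$. Lemma \ref{lem:specialization} with $d=2$ extends this to every member of the family.\qed

\begin{thebibliography}{99}
\bibitem{AV} E. Amerik and C. Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).
\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BLMS} A. Bayer, M. Lahoz, E. Macr\`i and P. Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
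\bibitem{BM} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem{Bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{Che} H. Chen, \emph{The Voisin map via families of extensions}, Math. Z. 299 (2021).
\bibitem{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. 146 (2010).
\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Kun} K. K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. 95 (1998).
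\bibitem{KM} A. Kuznetsov and D. Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009).
\bibitem{Lan} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986).
\bibitem{LLPZ} C. Li, Y. Lin, L. Pertusi and X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, preprint, 2024.
\bibitem{LPZ} C. Li, L. Pertusi and X. Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, Algebr. Geom. 10 (2023).
\bibitem{MO} A. Marian and D. Oprea, \emph{Sheaves on abelian surfaces and strange duality}, Math. Ann. 343 (2009).
\bibitem{MYY} H. Minamide, S. Yanagida and K. Yoshioka, \emph{Some moduli spaces of Bridgeland's stability conditions}, Int. Math. Res. Not. (2014).
\bibitem{MM} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. 1016, Springer, 1983.
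\bibitem{Ver} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. 215 (2015).
\bibitem{VoiNori} C. Voisin, \emph{A geometric application of Nori's connectivity theorem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 3 (2004).
\bibitem{VoiK} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, 2004.
\bibitem{VoiCo} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, Progr. Math. 315, Birkh\"auser, 2016.
\bibitem{VoiFib} C. Voisin, \emph{On fibrations and measures of irrationality of hyper-K\"ahler manifolds}, Rev. Un. Mat. Argentina 64 (2022).
\bibitem{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\bibitem{Yos16} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).
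\end{thebibliography}
\end{document}
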